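\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{D_{\mathrm{KL}}}

\title{Making the Most of Your Samples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who must post a price after seeing $m$ independent samples
from the buyer's value distribution. Huang, Mansour, and Roughgarden proved that,
for distributions with monotone hazard rate (MHR), the empirically best price
earns a $1-\eps$ fraction of the optimal expected revenue with
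$O(\eps^{-3/2}\log\eps^{-1})$ samples, and that every strategy needs
$\Omega(\eps^{-3/2})$.

We give a one-page proof of the upper bound. It consists of a tangent line, the
moment generating function of a three-valued random variable, and Markov's
inequality. It has explicit constants and places no restriction on the prices
that the seller may choose. We also give a short proof of the lower bound. In an
appendix, the same estimate yields the extension to strongly regular
distributions and the recent removal of the logarithmic factor.
\end{abstract}

\section{Introduction}

We consider the problem of selling one item to one buyer at a posted price. The
buyer's value $v$ is drawn from a distribution $D$, and a price $p$ earns
$R(p)=p\cdot\Pr[v\ge p]$ in expectation. A seller who knows $D$ posts a
\emph{monopoly price}, a maximizer of $R$, and earns $R^*=\max_pR(p)$. In the
model of \cite{DRY15,CR14}, the seller knows only $m$ independent samples from
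$D$. A pricing strategy is \emph{$(1-\eps)$-approximate} for a class of
distributions if its revenue, averaged over the samples and its own coins, is at
least $(1-\eps)R^*$ for every member of the class.

The most natural strategy is the \emph{empirical reserve}, which posts the price
that would have earned the most on the samples. The main theorem of Huang,
Mansour, and Roughgarden \cite{HMR18} says that it is $(1-\eps)$-approximate for
MHR distributions with $O(\eps^{-3/2}\log\eps^{-1})$ samples, and that no strategy
improves the exponent. Estimating the revenue of one fixed price takes on the
order of $\eps^{-2}$ samples, so the theorem cannot be proved by estimating each
revenue separately. Earlier proofs therefore control the estimation error locally
around the monopoly price. We show that one direct calculation is enough.

\subsection{Our Results}

We prove that, for every MHR distribution, the empirical reserve $\hat p$ satisfies
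\[
\Pr\big[R(\hat p)\le(1-\eps)R^*\big]\le 2m\exp\big(-m\eps^{3/2}/40\big).
\]
This gives the upper bound of \cite{HMR18}, both with high probability and in
expectation. The whole proof is in Section~\ref{sec:mhr}, and the lower bound is
in Section~\ref{sec:lower}.

Two extensions, neither needed for the main theorem, are proved in the appendix.
First, the factor $m$ in front of the exponential can be deleted. This recovers
the tight bound $O(\eps^{-3/2}\log\delta^{-1})$ for failure probability $\delta$,
due to Jin, Tang, Wang, and Zhang \cite{JTWZ26}. Second, the argument covers
$\alpha$-strongly regular distributions if the seller ignores prices that few
samples reach. Table~\ref{tab:results} lists the bounds. We do not revisit the
results of \cite{HMR18} on other distribution classes or on a single sample.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
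\hline
& Samples & Proved here in & Due to\\
\hline
MHR, upper bound & $O(\eps^{-3/2}\log\eps^{-1})$ & Thm.~\ref{thm:main} & \cite{HMR18}\\
MHR, lower bound & $\Omega(\eps^{-3/2})$ & Thm.~\ref{thm:lower} & \cite{HMR18}\\
MHR, tight upper bound & $O(\eps^{-3/2})$ & Thm.~\ref{thm:nolog} & \cite{JTWZ26}\\
$\alpha$-strongly regular, guarded & $O_\alpha(\eps^{-3/2}\log\eps^{-1})$ & Thm.~\ref{thm:strong} & \cite{HMR18}\\
\hline
\end{tabular}
\caption{Number of samples for a $(1-\eps)$-approximation.}
\label{tab:results}
\end{table}

\subsection{Technical Highlights}

Scale the values so that the monopoly price is $1$. On a single sample, the
revenue of a price $p$ minus the revenue of the price $1$ takes at most three
values, so its moment generating function can be written down exactly. The
formula shows that, in a Chernoff bound with parameter $\lambda$, sampling noise
helps the price $p$ no more than multiplying its revenue by $e^{\lambda|p-1|}$
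would. This holds for every distribution.

The MHR condition enters through one tangent line, which gives
$\ln(R^*/R(p))\ge(\sqrt p-1)^2$. The right side is quadratic near $1$ and linear
at infinity. Hence a single choice of $\lambda$, of order $\sqrt\eps$, works for
all prices that lose an $\eps$ fraction of the revenue, however large they are.
The exponent $\eps^{3/2}$ is the product $\lambda\cdot\eps$.

\subsection{Further Related Work}

The proof in \cite{HMR18} works in quantile space. It first shows that revenue
falls quadratically away from the monopoly quantile, by integrating virtual values
on each side. It then finds samples close to that quantile and compares pairs of
samples using two rounds of Chernoff bounds, one for their quantiles and one for
the mass between them. It is written for a guarded variant of the empirical
reserve, and the additional argument for very high prices is omitted. Two ideas
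behind our proof come from that paper: nearby prices have correlated errors, and
the loss grows quadratically. We use none of its lemmas, and we need neither
quantile space, a preliminary estimate, nor a guard.

Guo, Huang, and Zhang \cite[Appendix D.2]{GHZ19} adapt the techniques of
\cite{HMR18} to a different algorithm. The closest later work is \cite{JTWZ26}. As
its technical overview explains, it restricts attention to prices with constant
empirical sale probability and invokes the quadratic lemma of \cite{HMR18}. It
then derives the bound from a local uniform convergence inequality, proved with a
reverse martingale and Doob's inequality. That paper precedes our
Theorem~\ref{thm:nolog} in replacing a union bound by a maximal inequality.

Dai, Lin, and Slivkins \cite{DLS26} obtain an additive $\tilde O(\eps^{-3/2})$
bound for values in $[0,1]$ from interval queries, using phased elimination and
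Bernstein's inequality. Like us, they measure the near-optimal region in price
space. Xie, Zhu, and Shishkin \cite{XZS22} prove the rate $m^{-2/3}$ for smooth,
strongly concave revenue functions by a peeling argument. Comparing an MHR
distribution with an exponential one is classical \cite{BMP63}, and the bound
$1/e$ in Lemma~\ref{lem:tangent} is due to \cite{HMS08}.

\section{Preliminaries}

As in \cite{HMR18}, the distribution $D$ has a density $f$ and is supported on an
interval in $[0,\infty)$. Let $q(p)=\Pr[v\ge p]$ be the sale probability, so that
$R(p)=p\,q(p)$. We regard revenue as a function of price throughout.

The \emph{hazard rate} is $h=f/q$, taken to be zero to the left of the support,
and $D$ is \emph{MHR} if $h$ is nondecreasing. Since $\ln q(p)=-\int_0^ph$, this
makes $\ln q$ concave on the interval where $q>0$. For $0<\alpha<1$, the
distribution is \emph{$\alpha$-strongly regular} \cite{CR14} if $v-1/h(v)$ has
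derivative at least $\alpha$ on the support.

For an MHR distribution $q$ decays at least exponentially, so a monopoly price
exists. The empirical reserve commutes with scaling. In the upper bounds we
therefore assume that \emph{the monopoly price is $1$}, so that
$R^*=R(1)=q(1)$. For $0<\eps<1$, we call a price $p$ \emph{bad} if
$R(p)\le(1-\eps)R^*$.

\section{Asymptotic Upper Bounds}\label{sec:upper}

Let $v_1,\dots,v_m$ be the samples, in the order drawn, and let $N(p)$ be the
number of them that are at least $p$.

\begin{definition}
The \emph{empirical reserve} $\hat p$ is a sample $p$ that maximizes $pN(p)$, with
ties broken arbitrarily. The \emph{$c$-guarded} empirical reserve considers only
the samples $p$ with $N(p)\ge cm$.
\end{definition}

We compare every price with the monopoly price through
\[
Z_p(v)=p\,\one[v\ge p]-\one[v\ge1],\qquad
S_p=\sum_{j=1}^mZ_p(v_j)=pN(p)-N(1).
\]
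Raising the price $1$ to the next sample, if there is one, loses no sale. Hence
$S_{\hat p}\ge0$.

\subsection{MHR Upper Bound}\label{sec:mhr}

\begin{theorem}\label{thm:main}
For every MHR distribution, every $m\ge1$, and every $0<\eps<1$,
\[
\Pr[\hat p\text{ is bad}]\le2m\exp\big(-m\eps^{3/2}/40\big).
\]
In particular, the empirical reserve is $(1-2\eps)$-approximate for all MHR
distributions whenever $m\ge200\,\eps^{-3/2}\ln(6/\eps)$.
\end{theorem}

The proof rests on two lemmas. The first says that a bad price remains suboptimal
after its revenue is multiplied by $e^{\lambda|p-1|}$.

\begin{lemma}\label{lem:tangent}
Let $D$ be MHR and let $\lambda=\sqrt\eps/6$.
\begin{enumerate}
\item[(a)] For all $p\ge0$, $q(p)\le R^*e^{1-p}$. In particular, $R^*\ge1/e$.
\item[(b)] For every bad $p$, $e^{\lambda|p-1|}R(p)\le(1-\eps/2)R^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\ln q(p)\le\ln R^*-\ln p$, with equality at $p=1$. So at $1$ the right
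derivative of $\ln q$ is at most $-1$ and its left derivative is at least $-1$.
Being concave, $\ln q$ lies below the line $\ln R^*+1-p$. Taking $p=0$ gives
$R^*\ge1/e$.

(b) We may assume $R(p)>0$. Let $\ell=\ln(R^*/R(p))$, so that $\ell\ge\eps$. By (a)
and $\ln p\le2(\sqrt p-1)$,
\[
\ell\ge p-1-\ln p\ge(\sqrt p-1)^2 .
\]
Hence $|p-1|\le\sqrt\ell\,(\sqrt\ell+2)\le3\ell/\sqrt\eps$, that is,
$\lambda|p-1|\le\ell/2$. It follows that
$e^{\lambda|p-1|}R(p)\le e^{-\ell/2}R^*\le\sqrt{1-\eps}\,R^*\le(1-\eps/2)R^*$.
\end{proof}

The second lemma says that this factor accounts for all of the sampling noise.

\begin{lemma}\label{lem:mgf}
For any distribution, any $\lambda>0$, and any $p,\gamma\ge0$,
\[
e^{\lambda|p-1|}R(p)\le R(1)-\gamma
\quad\Longrightarrow\quad
\E\,e^{\lambda Z_p}\le1-(1-e^{-\lambda})\gamma .
\]
\end{lemma}

\begin{proof}
If $p\ge1$, then $Z_p$ equals $p-1$ with probability $q(p)$, equals $-1$ with
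probability $q(1)-q(p)$, and is zero otherwise. By concavity,
$1-e^{-\lambda p}\le p(1-e^{-\lambda})$, so
\begin{align}
\E\,e^{\lambda Z_p}-1
&=e^{\lambda(p-1)}(1-e^{-\lambda p})\,q(p)-(1-e^{-\lambda})\,q(1)\label{eq:right}\\
&\le(1-e^{-\lambda})\big(e^{\lambda(p-1)}R(p)-R(1)\big).\notag
\end{align}
If $p<1$, then $Z_p$ equals $p$ with probability $q(p)-q(1)$, equals $p-1$ with
probability $q(1)$, and is zero otherwise. By convexity,
$e^{\lambda p}-1\le p(e^\lambda-1)$, so
\begin{align*}
\E\,e^{\lambda Z_p}-1
&=(e^{\lambda p}-1)\,q(p)-e^{\lambda p}(1-e^{-\lambda})\,q(1)\\
&\le e^{\lambda p}(1-e^{-\lambda})\big(e^{\lambda(1-p)}R(p)-R(1)\big).
\end{align*}
Both bounds are at most $-(1-e^{-\lambda})\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=\sqrt\eps/6$ and $\eta=\eps^{3/2}/40$. Apply the two lemmas with
$\gamma=\eps R^*/2\ge\eps/(2e)$. Since $1-e^{-\lambda}\ge\frac{11}{12}\lambda$,
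\begin{equation}\label{eq:key}
\E\,e^{\lambda Z_p}\le1-\eta\le e^{-\eta}\qquad\text{for every bad }p.
\end{equation}
If $\hat p$ is bad, then some sample $v_i$ is bad and has $S_{v_i}\ge0$. Fix $i$
and condition on $v_i=p$, where $p$ is bad. The $i$th term of $S_p$ is at most $p$,
and the other $m-1$ terms are independent copies of $Z_p$. By Markov's inequality
applied to $e^{\lambda S_p}$,
\[
\Pr[S_p\ge0\mid v_i=p]\le e^{\lambda p}\,e^{-(m-1)\eta}.
\]
Lemma~\ref{lem:tangent}(a) gives $q(p)\le e^{1-p}$, and so
$\E\,e^{\lambda v}\le e^\lambda/(1-\lambda)\le3/2$. Averaging over $v_i$ and
summing over $i$,
\[
\Pr[\hat p\text{ is bad}]\le\tfrac32\,m\,e^{-(m-1)\eta}\le2m\,e^{-m\eta}.
\]
Finally, $m\eta\le e^{m\eta/2}$, so this is at most $80\eps^{-3/2}e^{-m\eta/2}$.
For $m\ge200\,\eps^{-3/2}\ln(6/\eps)$ that is at most $\eps$, and then
$\E\,R(\hat p)\ge(1-\eps)^2R^*\ge(1-2\eps)R^*$.
\end{proof}

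\subsection{Removing the Logarithm}

The factor $m$ comes from summing over the samples, and it can be avoided. The
Chernoff bound for one bad price also bounds the probability that \emph{any} price
beyond it does as well as the monopoly price on the samples. The appendix proves
this and deduces the following from \eqref{eq:key}.

\begin{theorem}\label{thm:nolog}
For every MHR distribution, every $m\ge1$, and every $0<\eps<1$, we have
$\Pr[\hat p\text{ is bad}]\le2\exp(-m\eps^{3/2}/40)$. Consequently,
$\E\,R(\hat p)\ge(1-22\,m^{-2/3})R^*$.
\end{theorem}

\subsection{$\alpha$-Strongly Regular Upper Bound}

Lemma~\ref{lem:mgf} holds for all distributions, so a larger class needs only a
different tangent line. The tails may now be polynomial, and a guard takes over
the job of excluding very high prices.

\begin{theorem}\label{thm:strong}
Fix $0<\alpha<1$ and let $c=\frac12\alpha^{1/(1-\alpha)}$. With
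$O_\alpha(\eps^{-3/2}\log\eps^{-1})$ samples, the $c$-guarded empirical reserve is
$(1-\eps)$-approximate for all $\alpha$-strongly regular distributions. For
$\alpha<2/5$, the same statement without a guard is false.
\end{theorem}

The corresponding statement in the arXiv version of \cite{HMR18} does not mention
a guard, but its proof uses one. The last sentence of Theorem~\ref{thm:strong}
shows that this cannot be avoided. The proof is in the appendix.

\section{Asymptotic Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $m\ge1$ and every randomized pricing strategy with $m$ samples, there is
an MHR distribution on which the strategy earns at most $(1-m^{-2/3}/500)R^*$ in
expectation. Thus a $(1-\eps)$-approximation requires $\Omega(\eps^{-3/2})$
samples.
\end{theorem}

We follow the two-point method of \cite{HMR18}, including the idea of thinning the
density at the left end of the support. We perturb an exponential distribution in
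place of a uniform one, which shortens the calculations. Let
$a=\frac12m^{-1/3}$, and define $D_1$ and $D_2$ on $[1,\infty)$ by
\[
q_1(1+t)=e^{-t},\qquad q_2(1+t)=e^{-t+a\min\{t,a\}}\qquad(t\ge0).
\]
The hazard rate of $D_1$ is $1$. That of $D_2$ is $1-a$ up to $1+a$, and $1$
afterwards. Both distributions are therefore MHR.

\begin{lemma}\label{lem:pair}
We have $\kl(D_1\|D_2)\le a^3$. Every price $p\ge1+a/4$ loses at least an $a^2/40$
fraction of the optimal revenue of $D_1$, and every price $p<1+a/4$ loses at least
that fraction for $D_2$.
\end{lemma}

\begin{proof}
At $1+t$ we have $\ln(f_1/f_2)=-\ln(1-a)\,\one[t<a]-a\min\{t,a\}$. Under $D_1$, both
$\one[t<a]$ and $\min\{t,a\}$ have mean $1-e^{-a}$. Since $a\le1/2$,
\[
\kl(D_1\|D_2)=(1-e^{-a})\big(-\ln(1-a)-a\big)\le a^3.
\]
The revenue $R_1(1+t)=(1+t)e^{-t}$ decreases from $R_1^*=1$. So for $p\ge1+a/4$ we
have $\ln R_1(p)\le\ln(1+a/4)-a/4\le-a^2/35$. For $D_2$, we have
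$\ln R_2^*\ge\ln(1+a)-a+a^2\ge a^2/2$, while $\ln R_2(p)\le a^2/4$ for $p<1+a/4$. In
both cases the fraction lost is at least $1-e^{-a^2/35}\ge a^2/40$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Pinsker's inequality \cite{Tsy09} says that the total variation distance between
$P$ and $Q$ is at most $\sqrt{\kl(P\|Q)/2}$. As KL divergence adds over independent
samples, the distance between $D_1^m$ and $D_2^m$ is at most $\sqrt{ma^3/2}=1/4$.
The price $p$ posted by the strategy therefore satisfies
\[
\Pr_{D_1}[p\ge1+a/4]+\Pr_{D_2}[p<1+a/4]\ge3/4 .
\]
One of the two terms is at least $3/8$. By Lemma~\ref{lem:pair}, the expected
fraction lost on that distribution is at least
$\frac38\cdot\frac{a^2}{40}\ge m^{-2/3}/500$.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:upper}}

\subsection{Proof of Theorem~\ref{thm:nolog}}

We use the standard maximal inequalities \cite{Dur19}. For a nonnegative process
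$X$, the probability that $\sup X\ge1$ is at most the initial mean of $X$ if it is
a supermartingale (Ville), and at most its final mean if it is a submartingale
(Doob). Our processes are left-continuous in $p$, so the suprema may be taken over
countable sets.

\begin{lemma}\label{lem:max}
Let $D$ be MHR, let $\lambda,p_0>0$, and suppose that
$\mu=\E\,e^{\lambda Z_{p_0}}<1$. Let $I=[p_0,\infty)$ if $p_0>1$, and $I=(0,p_0]$
if $p_0<1$. Then $\Pr[S_p\ge0\text{ for some }p\in I]\le\mu^m$.
\end{lemma}

\begin{proof}
First suppose $p_0>1$. The function $U(p)=(e^{\lambda p}-1)q(p)$ is a product of
log-concave functions. By \eqref{eq:right}, $\mu<1$ means $U(p_0)<U(1)$, so $U$ is
nonincreasing on $I$. At time $p$, reveal the samples that are less than $p$. Let
$p_0\le x<y$. A sample $v<x$ has $Z_y(v)=Z_x(v)$, and a sample still hidden at time
$x$ satisfies
\[
\E\big[e^{\lambda Z_y}\mid v\ge x\big]
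=e^{-\lambda}\Big(1+\frac{U(y)}{q(x)}\Big)
\le e^{-\lambda}\Big(1+\frac{U(x)}{q(x)}\Big)=e^{\lambda(x-1)}=e^{\lambda Z_x(v)}.
\]
The hidden samples are conditionally independent. So $e^{\lambda S_p}$ is a
supermartingale on $I$ with initial mean $\mu^m$, and Ville's inequality applies.

Now suppose $p_0<1$. If $q(1)=1$, then almost surely $S_p=m(p-1)<0$ on $I$.
Otherwise, concavity of $\ln q$ gives $q(p)\ge q(1)^p>q(1)$ on $I$. At time $p$,
reveal the samples outside $[p,1)$. The hidden samples are conditionally drawn
from $D$ restricted to $[p,1)$, so the conditional expectation of $S_{p_0}$ is the
martingale
\[
M_p=p_0\,\frac{q(p_0)-q(1)}{q(p)-q(1)}\,\big(N(p)-N(1)\big)-(1-p_0)N(1),
\qquad p\in I.
\]
Let $w(p)=(q(p)-q(1))/(1/p-1)$. This is the average of $s^2f(s)=s\,h(s)R(s)$ over
$[p,1]$ with weight $s^{-2}$. The product $s\,h(s)R(s)$ is nondecreasing on
$(0,1]$, because $R$ is log-concave and peaks at $1$. Hence $w$ is nondecreasing.
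If $S_p\ge0$ for some $p\in I$, then $N(p)-N(1)\ge(1/p-1)N(1)$, and so
\[
M_p\ge(1-p_0)N(1)\Big(\frac{w(p_0)}{w(p)}-1\Big)\ge0 .
\]
Doob's inequality for the submartingale $e^{\lambda M_p}$, whose final mean is
$\mu^m$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Since $R$ is continuous, there is a largest bad price in $(0,1)$ and a smallest bad
price in $(1,\infty)$. Apply Lemma~\ref{lem:max} to each, using \eqref{eq:key}. The
two intervals contain every positive bad price, and $S_{\hat p}\ge0$, so the tail
bound follows. Integrating it over $\eps$ bounds the expected fraction lost by
$2\,\Gamma(5/3)\,(40/m)^{2/3}\le22\,m^{-2/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}

Let $\beta=1-\alpha$. Strong regularity says that $(1/h)'\le\beta$, so
$(q^\beta/h)'=q^\beta((1/h)'-\beta)\le0$ on the support. The slope of $q^{-\beta}$
is $\beta h/q^\beta$, and hence $q^{-\beta}$ is convex where $q>0$. (Conditions of
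this kind are well known; see \cite{Ewe13}.) In particular $q(p)=O(p^{-1/\beta})$,
so a monopoly price exists, and we scale it to $1$.

\paragraph{Upper Bound.}
The convex function $(q(p)/R^*)^{-\beta}$ is at least $p^\beta$, with equality at
$1$. As in Lemma~\ref{lem:tangent}, it lies above the tangent line
$\alpha+\beta p$. Taking $p=0$ gives $R^*\ge2c$.

Let $K=2/c$. For a bad price $p\le K$ with $R(p)>0$, the tangent line gives
\[
\ell=\ln\frac{R^*}{R(p)}\ge\frac{\ln(\alpha+\beta p)}{\beta}-\ln p
=\int_1^p\frac{\alpha(s-1)}{s(\alpha+\beta s)}\,ds\ge\frac{\alpha(p-1)^2}{2K^2}.
\]
Since $\ell\ge\eps$, the choice $\lambda=\sqrt{\alpha\eps}/(3K)$ gives
$\lambda|p-1|\le\ell/2$. So the conclusion of Lemma~\ref{lem:tangent}(b) holds for
all bad $p\le K$. For these prices, Lemma~\ref{lem:mgf} with $\gamma=c\eps$ gives
$\E\,e^{\lambda Z_p}\le e^{-\eta}$, where
$\eta=\lambda c\eps/2=\Omega_\alpha(\eps^{3/2})$. Also $e^{\lambda K}\le2$.
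Conditioning on each sample as in Theorem~\ref{thm:main}, the probability that some
bad sample $v_i\le K$ has $S_{v_i}\ge0$ is at most $2me^{-(m-1)\eta}$.

Next, $q(1)\ge2c$ and $q(K)\le R^*/K\le c/2$. By Hoeffding's inequality,
$N(K)<cm\le N(1)$ except with probability $2e^{-mc^2/2}$. On this event the guard
excludes every sample that is at least $K$, and admits the smallest sample that is
at least $1$. The guarded reserve is then a sample $p<K$ with $S_p\ge0$. So it is
bad with probability at most $2me^{-(m-1)\eta}+2e^{-mc^2/2}$, which is at most
$\eps$ once $m$ exceeds a threshold of order $O_\alpha(\eps^{-3/2}\log\eps^{-1})$.
Replacing $\eps$ by $\eps/2$ proves the upper bound.

\paragraph{Necessity of the Guard.}
The distribution with $q(p)=(1+p)^{-1/\beta}$ is $\alpha$-strongly regular and has
mean $b=\beta/\alpha$. Let $A_j$ be the event that $v_j>4bm$ and the other samples
sum to at most $2bm$. These events are disjoint, and
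$\Pr[A_j]\ge\frac12(1+4bm)^{-1/\beta}$ by Markov's inequality. On $A_j$, any other
sample $p$ has $pN(p)\le2p(N(p)-1)\le4bm$. The unguarded reserve is therefore
$v_j$, whose revenue is at most $(1+4bm)^{1-1/\beta}=o(1)$. The expected fraction
lost is thus $\Omega_\alpha(m^{-\alpha/(1-\alpha)})$. For $\alpha<2/5$ we have
$\alpha/(1-\alpha)<2/3$, so $O(\eps^{-3/2}\log\eps^{-1})$ samples do not suffice.
\qed

\end{document}
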